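\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\loss}{\mathrm{loss}}
\title{Approximating Weighted $k$-Set Packing Below $k/4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The weighted $k$-Set Packing problem asks for a heaviest family of pairwise disjoint sets among given weighted sets of size at most $k$. Neuwohner obtained the ratio $0.4986(k+1)+0.0208$, the first with a leading coefficient below $\frac12$. Very recently, Hajiaghayi and Mittal, as well as Hu, Ma, Wu, Zhang and Chen, reached $\frac k4+o(k)$ and showed that the coefficient $\frac14$ is optimal unless $NP\subseteq BPP$. Their guarantees stay above $\frac k4$. Even for unit weights, the best of them is $\frac k4+O(\sqrt k)$.

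We give a deterministic polynomial time algorithm with ratio $\frac k4-\Omega(\sqrt k)$ for arbitrary weights and every sufficiently large fixed $k$. It rounds a linear program whose analogue for $(k+1)$-claw free graphs has an integrality gap above $\frac{k+1}4$ for odd $k$. We show that an instance on which the ratio is close to $\frac k4$ must resemble a line graph, and then count pairs of elements to find additional disjoint sets in it.
\end{abstract}

\section{Introduction}
An instance of the weighted $k$-Set Packing problem is a family $\mathcal S$ of non-empty sets of size at most $k$, with a positive rational weight $w_v$ for each $v\in\mathcal S$. A \emph{packing} is a subfamily of pairwise disjoint sets, and we seek a packing of maximum weight. As usual, $k$ is regarded as a constant when measuring running times.

For a long time, the best algorithms were based on local search. Berman~\cite{Berman} obtained the ratio $\frac{k+1}2+\epsilon$, while $\frac{k+1}3+\epsilon$ is attainable for unit weights~\cite{Cygan,FurerYu}. By applying the unweighted algorithm to suitable sub-instances, Neuwohner~\cite{Neuwohner} achieved
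\[\min\{0.5(k+1)-0.0002,\ 0.4986(k+1)+0.0208\}\]
for $k\ge4$. Thiery and Ward~\cite{TW} improved the guarantees for small $k$, and Wang, Yu and Yu~\cite{WYY} reached $\frac32+\epsilon$ for $k=3$. The leading coefficient was lowered to $\frac{\ln 4}3$ by Singer and Thiery~\cite{ST} and to $1-\frac1{\sqrt3}$ by Taziki and Zenklusen~\cite{TZ}.

The two works closest to ours round linear programs that describe packings locally. Hajiaghayi and Mittal~\cite{HM} obtain $\frac k4+O(\frac{k\log\log k}{\log k})$ for general weights and $\frac k4+O(\sqrt k)$ for unit weights. Hu, Ma, Wu, Zhang and Chen~\cite{Hu} obtain $(\frac14+\epsilon)k+O_\epsilon(1)$. Both papers prove that a ratio of $(\frac14-\epsilon)k$ is impossible for large $k$ unless $NP\subseteq BPP$. This settles the leading term, but not whether $\frac k4$ itself can be reached or passed. We show that it can be passed.

\begin{theorem}\label{thm:main}
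There are absolute constants $c^*>0$ and $k_0$ such that for every $k\ge k_0$, the weighted $k$-Set Packing problem admits a deterministic polynomial time algorithm with approximation ratio
\[\frac k4-c^*\sqrt k.\]
\end{theorem}

This improves on the above results also for unit weights. By the hardness results, $c^*\sqrt k$ cannot be replaced by a linear term unless $NP\subseteq BPP$. Our $k_0$ is very large, and we claim no improvement for small $k$.

The algorithms of~\cite{HM,Hu} extend to independent sets in $(k+1)$-claw free graphs. In that generality, their relaxations cannot certify a ratio below $\frac k4$ (section~\ref{sec:example}), so we have to use the elements of the sets. We first run a rounding procedure in the spirit of~\cite{HM,Hu}. If it misses our target, then almost all of the fractional solution decomposes into families of mostly intersecting sets, which we call cells, and every set lies in two of them. Taking one set from each cell gives a ratio of about $\frac k4$. We show that either there are enough cells to do better, or sufficiently many cells can contribute two sets.

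\section{Preliminaries}
For a vector $y$ we write $y(U)=\sum_{v\in U}y_v$, and we put $z^+=\max\{z,0\}$. Throughout, $k$ is sufficiently large and $\kappa:=1/\lfloor\sqrt k\rfloor$. The notation $O(\cdot)$ hides absolute constants only.

\subsection{The neighborhood relaxation}
We use a variant of the relaxation in~\cite{HM}. A subfamily of $\mathcal S$ has \emph{order at most $j$} if some set of at most $j$ elements meets all its members. A packing within it then has at most $j$ members. A \emph{region} is a subfamily of order at most $\rho:=(k+1)^{6k^2}$.

We call $x\in[0,1]^{\mathcal S}$ \emph{feasible} if every region $U$ has a random packing $O\subseteq U$ with $\Pr[v\in O]=x_v$ for all $v\in U$. We call $O$ a \emph{local packing} of $U$. There are polynomially many maximal regions, each with polynomially many packings. So we can maximize $\sum_vw_vx_v$ over feasible vectors, and compute the distributions of local packings, in polynomial time. Incidence vectors of packings are feasible, and decreasing coordinates preserves feasibility.

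Given a feasible $x$, let $V$ be its support. To \emph{delete} sets means to set their coordinates to zero. Let $N(v):=\{u\in V:u\cap v\neq\emptyset\}$, which contains $v$, and let $N(Q):=\bigcup_{v\in Q}N(v)$. We put
\[\mu_v:=x_v/k,\qquad \omega_v:=\mu_vw_v,\qquad d_v:=\mu(N(v)),\qquad p_v:=\omega(N(v)),\]
and call $\mu(U)$ the \emph{mass} of $U$. The sets containing a given element have total $x$-value at most $1$. Summing over the elements of $v$ gives
\begin{equation}\label{eq:excess}
0\le\sum_{u\in N(v)}x_u(|u\cap v|-1)\le k(1-d_v).
\end{equation}

\subsection{Rounding with a potential}
The error terms in~\cite{HM,Hu} are too large for our purpose, so we need a sharper rounding lemma. Its proof, given in appendix~\ref{app:round}, applies the descent through local packings from~\cite{HM} to a potential of Caro--Wei type similar to that in~\cite{Hu}.

\begin{lemma}\label{lem:round}
Given a feasible $x$, we can compute in polynomial time a packing in $V$ of weight at least
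\[\Big(1-\frac1k\Big)\sum_{v\in V}\frac{4x_vw_v}{x(N(v))+6+6\ln k}.\]
\end{lemma}

Like~\cite{HM}, we mostly work with a quadratic potential, namely
\[\Psi(\mu):=4\sum_{v\in V}\mu_vw_v\big(2-\mu(N(v))\big).\]
By \eqref{eq:excess}, $\Psi(\mu)\ge4\omega(V)$ for feasible $x$.

\begin{corollary}\label{cor:round}
If $x$ is feasible, $\omega(V)\le1$ and $0\le\mu'\le2\mu$, then we can compute in polynomial time a packing in the support of $\mu'$ of weight at least $\Psi(\mu')-O(\frac{\log k}k)$.
\end{corollary}
\begin{proof}
Apply Lemma~\ref{lem:round} to $k\mu'/2\le x$, and use $1/y\ge2-y$ for $y>0$.
\end{proof}

Let $\loss(U)$ be the decrease of $\Psi$ caused by deleting $U$. Define
\[\sigma_v:=(2-d_v)w_v-p_v,\qquad J(U,U'):=\sum_{r\in U}\omega_r\,\mu(N(r)\cap U'),\qquad J(U):=J(U,U).\]
The partial derivative of $\Psi$ with respect to $\mu_v$ is $4\sigma_v$, and we have
\begin{equation}\label{eq:loss}
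\loss(U)=4\sum_{v\in U}\mu_v\sigma_v+4J(U),\qquad \loss(U\cup U')\le\loss(U)+8\omega(U').
\end{equation}
The identity follows by expanding $\Psi$. The inequality holds because deleting $v$ removes a summand of at most $8\omega_v$ and decreases no other summand.

\subsection{A gap example for claw free graphs}\label{sec:example}
The relaxation also makes sense for independent sets in graphs, with the closed neighborhoods of at most $\rho$ vertices as regions. The following standard construction from unique games (compare~\cite{LM}) shows its limits there.

Take a $D$-regular graph $H$ of sufficiently large girth on $n$ vertices, orient its edges $e_1,\dots,e_m$, and let $R=2^{m+2}$. For each $i$ and $s\in\mathbb Z_R$, create a node that assigns the labels $s$ and $s+2^i$ to the tail and head of $e_i$. Join two nodes if they assign different labels to some vertex of $H$. An independent set has at most one node per edge, so the resulting graph is $(k+1)$-claw free for $k=2D-1$.

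No cycle of $H$ can be labeled consistently, so independent sets have fewer than $n$ nodes. On the other hand, a region only involves a forest of $H$, and labeling this forest consistently at random shows that $x\equiv1/R$ is feasible. Its value is $nD/2$. Hence the integrality gap exceeds $\frac D2=\frac{k+1}4$.

\subsection{Independent transversals}
We use the following algorithmic form of a theorem of Aharoni, Berger and Ziv~\cite{ABZ}.

\begin{theorem}[Graf, Harris and Haxell {\cite[Section 2]{GHH}}]\label{thm:IT}
Fix $s$. Let $G$ be a graph of maximum degree less than $s/2$ whose vertices are partitioned into blocks of size $s$ and have non-negative weights of sum $W$. For $\eta>0$, an independent set with one vertex from each block and weight at least $(1-\eta)W/s$ can be found deterministically in time polynomial in the input size and $1/\eta$.
\end{theorem}

\section{Outline of our contribution and the main ideas}
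Scale the weights so that an optimum feasible $x$ has $\omega(V)=1$. Then no packing weighs more than $k$, and our target is a packing of weight $4+c\kappa$ for a small constant $c>0$. Corollary~\ref{cor:round} gives almost $4$.

\subsection{Nearly tight instances resemble line graphs}
In the example, the nodes that label a given vertex of $H$ are almost a clique, and each node lies in two such families. We show that this picture is forced whenever we miss the target. Consider adding many disjoint sets $q\in N(u)$ to our solution. They share the cost of deleting $N(u)$, so each of them essentially pays only $4J(N(q)\setminus N(u))$. A count of triples in the manner of Goodman~\cite{Goodman} shows that, on average over $u$, this is at most about $w_q$. It is close to $w_q$ only if $N(q)$ consists of two near-cliques of mass $\frac12$ whose members have about the same weight as $q$. These near-cliques become our cells.

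\subsection{One set per cell, or two}
We sacrifice a few random cells and draw a local packing in each of them. Every set drawn becomes a candidate for its other cell. Almost every cell can then select one candidate. If the sets have many neighbors outside their two cells, then the cells are smaller and more numerous than in the example, and we reach the target. We also reach it if enough cells receive two disjoint candidates. Disjoint sets that share exactly one cell will be called twins.

\subsection{Why twins exist}
Consider an idealized cell. Its local packings have $k/2$ members, and its sets intersect each other only in a ground set of $O(k^2)$ elements, of which each set has $k/2+O(\varepsilon k)$. Let $\Gamma$ be the size of the intersection of two random members. Counting pairs of elements, as in Fisher-type bounds for covering arrays (see~\cite{Kokkala}), gives $\E[\Gamma(\Gamma-1)]=\Omega(1)$. However, if $d_v\ge1-\delta$, then \eqref{eq:excess} gives $\E(\Gamma-1)^+=O(\delta)$. So intersections of size $\Omega(1/\delta)$ must occur.

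Suppose $1/\delta$ is much larger than $\varepsilon k$. Then a set that shares so many elements with one member of a local packing has too few left to meet all the others, and it has twins. We can ensure $\varepsilon=O(\kappa)$ and $\delta=O(c\kappa)$, which explains the term $\sqrt k$ in Theorem~\ref{thm:main}.

Section~\ref{sec:alg} presents the algorithm and section~\ref{sec:analysis} analyzes it. The longer proofs are in the appendices.

\section{Our algorithm}\label{sec:alg}
The algorithm uses positive rational constants $\beta$, $\alpha$, $c$ and $K_2$, which we fix in section~\ref{sec:final}. We begin with the objects it works with.

\begin{definition}[profitable move]
A \emph{move} is a pair $(Q,U)$ where either $Q\subseteq V$ is a packing with $1\le|Q|\le k$ and $U=N(Q)$, or $Q=\emptyset$ and $U=\{v\}$ for some $v\in V$. It is \emph{profitable} if $w(Q)\ge\loss(U)+\alpha\,\omega(U)$.
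\end{definition}

\begin{definition}[cell structure]\label{def:cells}
Let $x$ be feasible. Suppose that regions $F_a\subseteq V$, called \emph{cells}, are given such that each $v\in V$ lies in exactly two of them. The \emph{light neighbors} $\Lambda(v)$ are the sets in $N(v)$ that share no cell with $v$. The \emph{twins} $T(v)$ are the sets disjoint from $v$ that share exactly one cell with $v$. We put
\[\lambda_v:=\mu(\Lambda(v)),\qquad t_v:=\mu(T(v)),\qquad \bar\lambda:=\sum_v\omega_v\lambda_v,\qquad \bar t:=\sum_v\omega_vt_v.\]
For $0<\beta\le\frac1{200}$ and $\frac1k\le\delta\le\kappa$, the cells form a \emph{$(\beta,\delta)$-structure} if the following hold.
\begin{itemize}
\item[(C1)] $w_u\le(1+\beta)w_v$ whenever $u$ and $v$ share a cell.
\item[(C2)] $\mu(F_a)\le\frac12+\beta$, and $\mu(F_a\setminus N(v))\le\beta$ for all $v\in F_a$.
\item[(C3)] $\lambda_v\le\beta$ and $\omega(\Lambda(v))\le\beta w_v$ for all $v$.
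\item[(C4)] For $a\ne b$, every packing has at most $10$ members in $F_a\cap F_b$.
\item[(C5)] $1-\delta\le\omega(V)\le1$ and $\sum_v\omega_v(1-d_v)\le\delta$.
\end{itemize}
\end{definition}

By (C4), $x(F_a\cap F_b)\le10$. Call a cell \emph{small} if its mass is below $\frac14$, and \emph{large} otherwise. A member $v$ of a small cell has $d_v\le\frac34+2\beta<\frac45$. So (C5) implies
\begin{equation}\label{eq:small}
\omega(\{v: v\text{ lies in a small cell}\})\le5\delta.
\end{equation}

\begin{definition}[pools]
To \emph{sample at rate $\zeta$}, we make each cell a \emph{center} with probability $\zeta$ and draw a local packing $O_a$ of $F_a$ for each center $a$, all independently. The \emph{pool} $P_b$ of a non-center $b$ consists of the sets in $F_b$ that were drawn by their other cell. Centers have empty pools.
\end{definition}

For $v\in F_b$ we have $\Pr[v\in P_b]=\zeta(1-\zeta)x_v$. No set lies in two pools. If members of different pools share a cell, then this cell is a center that drew both, so they are disjoint. Thus, \emph{intersecting members of different pools are light neighbors}.

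\begin{definition}[twin weighting]
A \emph{twin weighting} assigns a number $M(u,v)\in[0,1]$ to each unordered pair of twins. Its degrees are $D_v:=\sum_{u\in T(v)}x_uM(u,v)$, and $\bar D:=\sum_v\omega_vD_v$.
\end{definition}

\paragraph{Algorithm 1.}
\begin{enumerate}
\item Compute an optimum feasible $x$ and scale the weights so that $\omega(V)=1$. Set $I:=\emptyset$.
\item While there is a profitable move $(Q,U)$, add $Q$ to $I$ and delete $U$.
\item Let $B:=\{v\in V:\sigma_v>\alpha w_v\}$, and obtain $\mu'$ from $\mu$ by multiplying the coordinates in $B$ by $1+\frac\alpha2$. Let $A_1$ be the union of $I$ and the packing that Corollary~\ref{cor:round} gives for $\mu'$. If $w(A_1)\ge4+c\kappa$, return $A_1$.
\item Discard $I$. Delete further sets and compute cells as in Lemma~\ref{lem:cells}.
\item Compute a packing $A_2$ by Lemma~\ref{lem:pool}. If $w(A_2)\ge4+c\kappa$, return $A_2$.
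\item If $\bar t\ge\kappa$, let $\zeta:=\kappa$ and $M\equiv1$. Otherwise, let $\zeta:=K_2\kappa/(\beta c_0^2)$ and $\Delta:=\beta c_0/\zeta$, where $c_0:=10^{-7}$. In this case, start with $M\equiv0$ and raise each $M(u,v)$ in turn as far as the constraints $M\le1$ and $\max_vD_v\le\Delta$ allow.
\item Return the packing that Lemma~\ref{lem:twins} gives for $M$ and $\zeta$.
\end{enumerate}

\subsection{Correctness and running time}
Whenever a set enters $I$, all its neighbors are deleted, so $A_1$ is a packing. There are polynomially many moves, and each deletes at least one set. Hence steps 1--3 take polynomial time, as does step 6. The other steps are covered by the lemmas they invoke, whose hypotheses we verify in section~\ref{sec:final}.

The proofs of Lemmas~\ref{lem:pool} and~\ref{lem:twins} use polynomially many independent random variables with polynomial supports: one per cell, and one coin per pair of twins. Their estimates depend only on the joint distributions of at most eight variables at a time. An eight-wise independent distribution with given rational marginals and polynomial support can be computed in polynomial time~\cite{KM}. We try all its outcomes and keep the best packing, which makes the algorithm deterministic.

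\section{Analysis of the performance ratio}\label{sec:analysis}
Theorem~\ref{thm:main} follows from our main technical result.

\begin{theorem}\label{thm:tech}
For suitable absolute constants $\beta,\alpha,K_2$ and $c\in(0,1]$, and all sufficiently large $k$, Algorithm 1 returns a packing of weight at least $4+c\kappa$.
\end{theorem}

Indeed, the relaxation has value $k$ after scaling. So both the approximation ratio and the integrality gap are at most $k/(4+c\kappa)\le\frac k4-\frac c{20}\sqrt k$.

\subsection{Missing the target forces a cell structure}
\begin{lemma}\label{lem:cells}
For every $\beta\in(0,\frac1{200}]$ there are $\alpha>0$ and $C\ge1$ such that the following holds for every $c\in(0,1/C]$ and all sufficiently large $k$. If $w(A_1)<4+c\kappa$, then in polynomial time we can delete sets and compute a $(\beta,Cc\kappa)$-structure on the remaining ones.
\end{lemma}
We prove this in appendix~\ref{app:cells}.

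\subsection{Light neighbors improve the guarantee}
\begin{lemma}\label{lem:pool}
There is an absolute constant $K_1$ such that, given a $(\beta,\delta)$-structure, we can compute in polynomial time a packing of weight at least $4+3\bar\lambda-4\bar t-K_1\kappa$.
\end{lemma}
\begin{proof}
Let $j_0$ be a large absolute constant. For each $j\in\{1,\dots,j_0\}$, sample at rate $\zeta=2^j\kappa$, and put $m:=\zeta k\ge1/\kappa$ and $s:=\lceil m/8\rceil$. A pool member is \emph{crowded} if it meets more than $s/4$ members of other pools. From each pool, form a block of the $s$ heaviest members that are not crowded. If there are fewer, fill the block with isolated dummies of weight zero. Join intersecting members of different blocks. Theorem~\ref{thm:IT} yields a packing of weight at least $1-\frac1k$ times
\begin{equation}\label{eq:poolvalue}
\sum_b\ \sum_{v\in P_b\text{ not crowded}}\frac{w_v}{\max\{|P_b|,s\}}.
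\end{equation}

We first estimate this sum with the crowded sets included. Let $b$ be large and $v\in F_a\cap F_b$, and condition on $v\in P_b$. Then $|P_b|\le10+X$, where $X$ counts the members drawn by cells other than $a$. By (C4), $X$ is a sum of independent variables in $[0,10]$, with mean between $m\mu(F_b)-10$ and $m\mu(F_b)$. So its variance is at most $10m$. As $\E X-s\ge m/9$, we have $(s-X)^+\le9(X-\E X)^2/m$, and hence
\[\E\big[\max\{|P_b|,s\}\mid v\in P_b\big]\le m\mu(F_b)+100.\]
By Jensen's inequality, the expected contribution of $v$ through $b$ is at least
\[\frac{\zeta(1-\zeta)x_vw_v}{m\mu(F_b)+100}\ge\omega_v\Big(\frac1{\mu(F_b)}-O(\kappa)\Big)\ge\omega_v\big(4-4\mu(F_b)-O(\kappa)\big).\]
Moreover, $\mu(F_a)+\mu(F_b)\le1-\lambda_v+t_v+20/k$. So a set in two large cells contributes at least $\omega_v(4+4\lambda_v-4t_v-O(\kappa))$. By \eqref{eq:small} and (C5), the total is at least $4+4\bar\lambda-4\bar t-O(\kappa)$.

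Now we bound the contribution of crowded sets. Condition on $v\in P_b$ again. For $z\ne a,b$, let $n_z$ be the number of light neighbors of $v$ in a local packing of $F_z$. Then $\sum_z\E n_z\le2k\lambda_v$. If $v$ is crowded, the sum of $\min\{n_z,m\}$ over the centers $z\ne a$ exceeds $m/32$. The mean of this sum is at most $2\beta m\le m/64$. By Chebyshev's inequality, $v$ is crowded with probability at most
\[\frac{64^2\zeta}{m^2}\sum_z\E\min\{n_z,m\}^2=\frac{64^2}k\sum_z\E\Big[n_z\min\Big\{\frac{n_z}m,\frac m{n_z}\Big\}\Big].\]
As $m$ doubles with $j$, the last minimum sums to at most $4$ over all $j$. So these probabilities sum to $O(\lambda_v)$. Since $\zeta x_vw_v/s\le8\omega_v$, the expected contributions of crowded sets sum to $O(\bar\lambda)$ over all $j$, with a constant independent of $j_0$. If $j_0$ is large enough, the contribution is at most $\bar\lambda$ for some $j$. For this $j$, the expectation of \eqref{eq:poolvalue} is at least $4+3\bar\lambda-4\bar t-O(\kappa)$.
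\end{proof}

\subsection{Many twins improve the guarantee}
\begin{lemma}\label{lem:twins}
There is an absolute constant $\beta\in(0,\frac1{200}]$ with the following property. Suppose we are given a $(\beta,\delta)$-structure, a twin weighting and $\zeta\in[\kappa,\beta]$ such that
\[\bar D\ge c_0,\qquad \bar\lambda\le\beta\zeta\bar D^2,\qquad \zeta\max_vD_v\le2\beta\bar D.\]
Then we can compute in polynomial time a packing of weight at least $4+\kappa$.
\end{lemma}
The proof is in appendix~\ref{app:twins}. The next lemma says that there are many twins, even after removing a small family. This is where we count elements. It is proved in appendix~\ref{app:fisher}.

\begin{lemma}\label{lem:fisher}
There is an absolute constant $c_1>0$ with the following property. Consider a $(\beta,\delta)$-structure, a family $H\subseteq V$ and $\varepsilon\ge\max\{\kappa,\bar\lambda,\bar t,\omega(H)\}$. If $\varepsilon\delta k\le c_1$, then
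\[\sum_{v\in V\setminus H}\omega_v\,x(T(v)\setminus H)\ge c_0.\]
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:tech}}\label{sec:final}
Take $\beta$ from Lemma~\ref{lem:twins}, and then $\alpha$ and $C$ from Lemma~\ref{lem:cells}. Let $K_2:=K_1+2$, and choose $c\in(0,1/C]$ with $4CcK_2/(\beta^2c_0^2)\le c_1$. Finally, let $k$ be large. We may assume that the algorithm reaches step 6. It then has a $(\beta,\delta)$-structure with $\delta=Cc\kappa$, and it remains to check the hypotheses of Lemma~\ref{lem:twins}. In both cases below, $\zeta\in[\kappa,\beta]$ for large $k$.

\emph{Case 1: $\bar t\ge\kappa$.} Here $\zeta=\kappa$ and $\bar D=k\bar t\ge k\kappa\ge\sqrt k$. By (C2), $D_v=kt_v\le2\beta k$, so $\zeta D_v\le2\beta\bar D$. By (C3), $\bar\lambda\le\beta\le\beta\zeta\bar D^2$.

\emph{Case 2: $\bar t<\kappa$.} Since $w(A_2)<4+\kappa$, Lemma~\ref{lem:pool} gives $\bar\lambda\le K_2\kappa=\beta\zeta c_0^2$. Also, $\zeta D_v\le\zeta\Delta=\beta c_0$. So it suffices to show $\bar D\ge c_0$.

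Suppose that $\bar D<c_0$, and let $H:=\{v:D_v=\Delta\}$. Then $\omega(H)\le c_0/\Delta=\zeta/\beta=:\varepsilon$. We also have $\varepsilon\ge\max\{\kappa,\bar\lambda,\bar t\}$, and $\varepsilon\delta k\le c_1$ by the choice of $c$ and $\kappa^2k\le4$. By construction, $M(u,v)=1$ for all twins $u,v\notin H$. Hence Lemma~\ref{lem:fisher} gives $\bar D\ge c_0$, a contradiction.\qed

\section{Conclusion}
For large $k$, weighted $k$-Set Packing can be approximated within $\frac k4-\Omega(\sqrt k)$. In particular, the neighborhood relaxation is strictly stronger for set systems than for $(k+1)$-claw free graphs.

We have not determined the true second-order term. Our counting argument stops at $\sqrt k$, whereas the hardness results of~\cite{HM,Hu} only exclude a gain linear in $k$. A larger gain by our approach would require a version of Lemma~\ref{lem:fisher} for $\varepsilon\delta k\gg1$. Our constants are also far too weak to say anything about small $k$.

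\appendix
\section{Proof of Lemma~\ref{lem:round}}\label{app:round}
Let $\varphi$ be the continuous piecewise linear function with $\varphi(0)=6$ and right derivative $\varphi'(d)=1+y$, where $y=6/(\lfloor d\rfloor+6)\le1$. It is increasing and concave, and $d+6\le\varphi(d)\le d+6+6\ln k$ on $[0,k]$. So $f:=4/\varphi$ is convex. Let $g:=-f'=4\varphi'/\varphi^2$. From $1+\varphi'/\varphi\le1+y/3\le\sqrt{\varphi'}$ we get
\begin{equation}\label{eq:amgm}
f+g\le2\sqrt g\le z+g/z\qquad\text{for all }z>0.
\end{equation}
Write $f_v$ and $g_v$ for the values at $x(N(v))$, and let $\Phi:=\sum_vx_vw_vf_v$. If $V\neq\emptyset$, we will find a packing $O\subseteq V$ and a non-empty $U'\supseteq N(O)$ such that deleting $U'$ decreases $\Phi$ by at most $w(O)/(1-\frac1k)$. Adding $O$ to the output, deleting $U'$ and repeating then proves the lemma.

Let $\gamma_v:=x_vw_vg_v$. For non-empty $U\subseteq V$, put
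\[z(U):=\frac{\gamma(U)+\sum_{v\notin U}\gamma_v\,x(N(v)\cap U)}{\sum_{v\in U}x_vw_v}.\]
By convexity of $f$ and \eqref{eq:amgm}, deleting $U$ decreases $\Phi$ by at most
\[\sum_{v\in U}x_vw_vf_v-\sum_{v\notin U}\gamma_v\,x(N(v)\cap U)=\sum_{v\in U}x_vw_v\big(f_v+g_v-z(U)\big)\le\frac{\gamma(U)}{z(U)}.\]

Let $U$ be a region, $O$ a local packing of $U$, and $U':=U\cup N(O)$. Then $\E\gamma(U')$ is at most the numerator of $z(U)$, and $\E w(O)$ is its denominator. So some outcome has $\gamma(U')\le z(U)w(O)$. For this outcome, deleting $U'$ decreases $\Phi$ by at most $w(O)z(U)/z(U')$. We are done if $z(U')\ge(1-\frac1k)z(U)$. Otherwise, we replace $U$ by $U'$ and try again.

Start with $U=\{v\}$ for a heaviest $v\in V$, so that $z(U)\le(k+1)g(0)\le k^6g(k)$. As $z$ is always at least $g(k)$, there are fewer than $6k^2$ replacements. Each multiplies the order of $U$ by at most $k+1$, so $U$ remains a region.\qed

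\section{Proof of Lemma~\ref{lem:cells}}\label{app:cells}
Let $\alpha$ be small, and consider the state after step 2. The constants in $O_\alpha(\cdot)$ may depend on $\alpha$, but not on $c$ or $k$. We take $k$ so large that $\frac{\log k}k\le c\kappa$ and $\frac1k\le\frac\alpha2$.

\subsection{Most sets are well behaved}
As $(\emptyset,\{v\})$ is not profitable, \eqref{eq:loss} gives $4\mu_v\sigma_v+4\mu_v\omega_v+\alpha\omega_v>0$. Hence
\begin{equation}\label{eq:super}
\sigma_v\ge-\alpha w_v\quad\text{and}\quad p_v\le3w_v\qquad\text{for all }v\in V.
\end{equation}
As no other move is profitable either, every packing $Q\subseteq V$ with $|Q|\le k$ satisfies
\begin{equation}\label{eq:nomove}
(1-3\alpha)w(Q)\le\loss(N(Q)).
\end{equation}

Step 2 maintains $w(I)+\Psi(\mu)\ge4+\alpha(1-\omega(V))$. In step 3, we have
\[\Psi(\mu')-\Psi(\mu)=2\alpha\sum_{v\in B}\mu_v\sigma_v-\alpha^2J(B)\ge\alpha^2\omega(B),\]
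since $J(B)\le\omega(B)$. So $w(A_1)<4+c\kappa$ implies $w(I)+\Psi(\mu)+\alpha^2\omega(B)\le4+O(c\kappa)$. Together with $\Psi(\mu)=4\omega(V)+4\sum_v\omega_v(1-d_v)$, this gives
\begin{equation}\label{eq:tight}
1-\omega(V),\quad\omega(B),\quad\sum_v\omega_v(1-d_v)\quad\text{are all }O_\alpha(c\kappa).
\end{equation}

For $q\in N(u)$, let $L(q,u):=N(q)\setminus N(u)$. Call $(q,u)$ \emph{cheap} if
\[4\sum_{v\in L(q,u)}\mu_v\sigma_v^++4J(L(q,u))\le(1-5\alpha)w_q.\]

\begin{claim}\label{cl:cheap}
If $Q_0\subseteq N(u)$ is a packing and $(q,u)$ is cheap for all $q\in Q_0$, then $w(Q_0)=O_\alpha(w_u)$.
\end{claim}
\begin{proof}
Let $j_1:=\lceil96/\alpha\rceil$ and $\eta=2^{-j}$ with $1\le j\le j_1$. Put each $q\in Q_0$ into $Q$ independently with probability $\eta$, and let $U:=N(Q)\setminus N(u)$. Let $n_v$ count the $q\in Q_0$ with $v\in L(q,u)$, and let $\pi_v:=\min\{1,\eta n_v\}$.

Suppose $r,v\in U$, but no $L(q,u)$ with $q\in Q$ contains both. Then $Q$ has a member covering only $r$ and a member covering only $v$. These two events are independent and have probabilities at most $\pi_r$ and $\pi_v$. So \eqref{eq:loss} gives
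\[\E\,\loss(U)\le(1-5\alpha)\eta w(Q_0)+4\sum_r\sum_{v\in N(r)}\omega_r\mu_v\pi_r\pi_v.\]
By $2\pi_r\pi_v\le\pi_r^2+\pi_v^2$ and \eqref{eq:super}, the last term is at most $8\sum_v\omega_v\pi_v^2$. Summed over $j$, the numbers $\pi_v^2/\eta=n_v\min\{\eta n_v,1/(\eta n_v)\}$ give at most $4n_v$. Also, $\sum_v\omega_vn_v\le3w(Q_0)$. Hence for some $j$, the last term is at most $96\eta w(Q_0)/j_1\le\alpha\eta w(Q_0)$.

Finally, $\loss(N(Q))\le\loss(U)+24w_u$ and $|Q|\le k$. Taking expectations in \eqref{eq:nomove} yields $\alpha\eta w(Q_0)\le24w_u$.
\end{proof}

Applying the claim to the local packing of $N(u)$ gives $\sum_{q:(q,u)\text{ cheap}}\omega_q=O_\alpha(w_u/k)$. Thus $\sum_{(q,u)\text{ cheap}}\omega_q\mu_u=O_\alpha(1/k)$. Define
\begin{align*}
G_0&:=\{q\in V\setminus B:\ d_q\ge1-\alpha,\ \mu(\{u\in N(q):(q,u)\text{ is cheap}\})\le\alpha\},\\
G_{i+1}&:=\{q\in G_i:\ \mu(N(q)\setminus G_i)\le\alpha,\ \omega(N(q)\setminus G_i)\le\alpha w_q\}\qquad(i=0,1).
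\end{align*}
For every $U\subseteq V$, \eqref{eq:super} and $d_v\le1$ imply
\begin{equation}\label{eq:spread}
\sum_q\omega_q\,\mu(N(q)\cap U)\le3\omega(U),\qquad\sum_q\mu_q\,\omega(N(q)\cap U)\le\omega(U).
\end{equation}
By Markov's inequality, \eqref{eq:tight} and \eqref{eq:spread}, we get $\omega(V\setminus G_2)=O_\alpha(c\kappa)$. At the very end, we will delete $V\setminus G_2$. By \eqref{eq:tight} and \eqref{eq:spread}, (C5) then holds with $\delta=Cc\kappa$, where $C$ depends only on $\alpha$. Until then, all neighborhoods refer to $V$.

\subsection{Neighborhoods split into two near-cliques}
In the rest of this appendix, $o(1)$ denotes a quantity bounded by a function of $\alpha$ alone that tends to $0$ as $\alpha\to0$. ``Almost all'' means all except for mass $o(1)$, and pairs are measured by $\mu\times\mu$. We repeatedly use Markov's inequality in this form: a non-negative function whose $\mu$-weighted sum is $o(1)$ is itself $o(1)$ on almost all sets.

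\begin{claim}\label{cl:sides}
Let $q\in G_1$, and write $C_u:=N(q)\cap N(u)$. Almost all $u\in N(q)$ satisfy the following.
\begin{itemize}
\item[(a)] $\mu(C_u)=\frac12\pm o(1)$ and $\omega(C_u)=(\frac12\pm o(1))w_q$.
\item[(b)] The disjoint pairs within $C_u$ have measure $o(1)$. So do the intersecting pairs between $C_u$ and $N(q)\setminus C_u$.
\item[(c)] $\sum_{v\in C_u}\mu_v\,\omega(C_u\setminus C_v)=o(1)w_q$.
\end{itemize}
\end{claim}
\begin{proof}
All sums range over $N(q)$. We have $d_q=1-o(1)$ and $p_q=(1\pm o(1))w_q$. Since $\sigma_v\le2w_v$ always holds, we also have $\sum_v\mu_v\sigma_v^+\le\alpha p_q+2\alpha w_q=o(1)w_q$. Almost no $(q,u)$ is cheap, so
\begin{equation}\label{eq:notcheap}
J(L(q,u))\ge(\tfrac14-o(1))w_q\qquad\text{for almost all }u.
\end{equation}
Let $m_r:=\mu(C_r)$, and let $\partial_r$ be the measure of the intersecting pairs in $C_r\times(N(q)\setminus C_r)$. Changing the order of summation gives
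\begin{equation}\label{eq:goodman}
\sum_u\mu_uJ(L(q,u))=\sum_r\omega_r\big(m_r(d_q-m_r)-\partial_r\big)\le\frac{p_q}4-\sum_r\omega_r\big((m_r-\tfrac12)^2+\partial_r\big).
\end{equation}
Comparing \eqref{eq:notcheap} and \eqref{eq:goodman}, we find that $J(L(q,u))=(\frac14\pm o(1))w_q$ for almost all $u$, and that
\begin{equation}\label{eq:stable}
\sum_r\omega_r\big(|m_r-\tfrac12|+\partial_r\big)=o(1)w_q.
\end{equation}

Since $J(L(q,u))=\sum_{r\notin C_u}\omega_r(m_r-\mu(C_r\cap C_u))$, the left side of \eqref{eq:stable} is an upper bound on $\sum_u\mu_u|J(L(q,u))-\frac12\omega(L(q,u))|$. So almost all $u$ have $\omega(L(q,u))=(\frac12\pm o(1))w_q$, which gives the second part of (a). For these $u$, \eqref{eq:super} yields $w_u\ge\omega(C_u)/3\ge w_q/7$. Hence \eqref{eq:stable} implies
\[\sum_u\mu_u\big(|m_u-\tfrac12|+\partial_u\big)=o(1).\]
This proves the first part of (a) and the second part of (b).

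The sum $\sum_u\mu_u\partial_u$ measures the triples $(u,v,u')$ in which $v$ meets two disjoint sets $u$ and $u'$. Grouping these triples by $v$ gives the first part of (b). Finally, (c) follows from \eqref{eq:stable} and $\sum_u\mu_u\sum_{v\in C_u}\mu_v\omega(C_u\setminus C_v)=\sum_r\omega_r\partial_r$.
\end{proof}

\begin{claim}\label{cl:weights}
For $q\in G_2$, we have $\sum_{u\in N(q)}\mu_u|w_u-w_q|=o(1)w_q$.
\end{claim}
\begin{proof}
Almost all $u\in N(q)$ lie in $G_1$ and satisfy (a)--(c). For such a $u$, use (c), and apply Claim~\ref{cl:sides}(a) with $u$ in place of $q$. This shows that almost all $v\in C_u$ satisfy
\[(\tfrac12-o(1))w_q\le\omega(C_u\cap C_v)\le\omega(N(u)\cap N(v))\le(\tfrac12+o(1))w_u.\]
Hence $\sum_u\mu_u(w_q-w_u)^+=o(1)w_q$. The claim follows as $\sum_u\mu_u(w_u-w_q)=p_q-d_qw_q\le o(1)w_q$.
\end{proof}

\subsection{Constructing the cells}
For each $q\in G_1$, choose $u_1,u_2\in N(q)$ that satisfy (a) and (b) and have $\mu(C_{u_1}\cap C_{u_2})=o(1)$. By (b) for $u_1$, almost every $u_2\in N(q)\setminus C_{u_1}$ will do. The algorithm takes the pair that minimizes the largest of the errors involved. We call $C_{u_1}$ and $C_{u_2}$ the \emph{sides} of $q$. They cover almost all of $N(q)$. We call two families \emph{close} if their symmetric difference has mass $o(1)$.

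\begin{claim}\label{cl:close}
If $S$ is a side and $v\in G_1$ meets almost all members of $S$, then $S$ is close to a side of $v$.
\end{claim}
\begin{proof}
Let $S_1,S_2$ be the sides of $v$. By (b) for $S$ and for $S_1$, we have $\mu(S\cap S_1)\,\mu(S\setminus S_1)=o(1)$. So almost all of $S$ lies in $S_1$, or almost all of it lies in $S_2$. All three families have mass $\frac12\pm o(1)$.
\end{proof}

If $S$ is a side of a set in $G_2$, then the claim applies to almost all $v\in S$. If two such sides overlap in mass at least $\frac14$, it applies to both with a common $v$. They are then close to the same side of $v$, and hence to each other. So for small $\alpha$, overlapping in mass at least $\frac14$ is an equivalence relation on the sides of sets in $G_2$.

For each class $a$, let $F_a$ consist of the sets in $G_2$ that have a side in $a$. Each set in $G_2$ lies in exactly two of these families. We now verify Definition~\ref{def:cells} with $o(1)$ in place of $\beta$, which completes the proof for sufficiently small $\alpha$. Let $S$ be any side in class $a$.

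\emph{Cells are regions.} Each $r\in F_a$ meets almost all of $S$. So $r$ has an element $e$ with $x(\{u\in S:e\in u\})\ge\frac14$. There are at most $4k\,x(S)\le4k^2\le\rho$ such elements.

\emph{(C1).} By Claim~\ref{cl:weights}, equivalent sides of $q$ and $q'$ have a common member whose weight is both $(1\pm o(1))w_q$ and $(1\pm o(1))w_{q'}$.

\emph{(C2).} It suffices to show $\mu(F_a\setminus S)=o(1)$. Each member of $F_a$ meets almost all of $S$. By averaging, some $v\in S\cap G_1$ meets almost all of $S$ and at least half of the mass of $F_a\setminus S$. Let $S'$ be the side of $v$ close to $S$. Each member of $(F_a\cap N(v))\setminus S'$ meets almost all of $S'$. By (b) for $S'$, these members have mass $o(1)$. Thus $\mu(F_a\setminus S)\le2\mu((F_a\cap N(v))\setminus S)=o(1)$.

\emph{(C3).} For $q\in G_2$, almost every $u\in N(q)$ meets almost all of some side of $q$. If such a $u$ lies in $G_2$, it shares a cell with $q$ by Claim~\ref{cl:close}. So $\lambda_q=o(1)$, and Claim~\ref{cl:weights} gives $\omega(\Lambda(q))=o(1)w_q$.

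\emph{(C4).} Suppose $Q\subseteq F_a\cap F_b$ is a packing of size $10$, and let $q\in Q$. The members of $Q$ have close neighborhoods. By Claim~\ref{cl:weights} and (C1), $\omega(N(Q))\le(1+o(1))w_q$ and $w(Q)\ge(10-o(1))w_q$. As $\loss(N(Q))\le8\omega(N(Q))$, this contradicts \eqref{eq:nomove}.\qed

\section{Proof of Lemma~\ref{lem:twins}}\label{app:twins}
In this proof, let $\Delta:=\max_vD_v$ and $\xi:=100/(\zeta k\bar D)$. For large $k$, we have $\xi\le\beta$. Sample at rate $\zeta$. Whenever two twins lie in the same pool, \emph{choose} this pair with probability $\xi M(u,v)$, independently. The expected total weight of the chosen pairs is
\begin{equation}\label{eq:chosen}
\zeta^2(1-\zeta)\xi\sum_vx_vw_vD_v=100\zeta(1-\zeta).
\end{equation}
Discard a chosen pair if another chosen pair lies in the same pool or contains a light neighbor of one of its members. The remaining pairs form a packing $Q$.

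\paragraph{Pairs in the same pool.}
Condition on a pair being chosen, and on the packings of its two centers. Fix any cell $b'$. By (C4), each of the two packings has at most $10$ members in $F_{b'}$. Another pair in $P_{b'}$ uses none, one or both of these centers. So the expected number of other chosen pairs in $P_{b'}$ is at most
\begin{equation}\label{eq:other}
\xi\,(\zeta^2k\Delta+20\zeta\Delta+100)=O(\beta),
\end{equation}
where we used $\xi\zeta^2k\Delta=100\zeta\Delta/\bar D\le200\beta$ and $\zeta k\ge20$. In particular, the expected weight discarded for the first reason is $O(\beta\zeta)$.

\paragraph{Light neighbors.}
Let $r\in\Lambda(u)$. The four cells of $u$ and $r$ are distinct, so both sets lie in pools with probability at most $4\zeta^2x_ur_{\phantom{}}\!\!$\llap{\phantom{r}}%
\phantom{}$^{\vphantom{1}}$\unskip, where the factor after $x_u$ is $x_r$; that is, with probability at most
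\[4\zeta^2x_ux_r.\]
Condition on their two centers and the packings drawn there. A partner of $u$ comes either from the center of $r$, which offers at most $10$ candidates, or from a new center. The candidates from new centers have expected total $M$-value at most $\zeta D_u$. The same holds for $r$, whose partner may in addition be one of at most $10$ sets from the center of the partner of $u$. So the expected number of ways to extend $u$ and $r$ to two chosen pairs is $O(\xi^2)(1+\zeta D_u)(1+\zeta D_r)$.

By (C3), the sums of $\omega_u\mu_rD_u$ and of $\omega_u\mu_rD_r$ over all $u$ and $r\in\Lambda(u)$ are both at most $\beta\bar D$. Using (C1), the expected weight discarded for the second reason is therefore at most
\[O(\zeta^2\xi^2k^2)\big(\bar\lambda+\beta\zeta\bar D(2+\zeta\Delta)\big)=O\Big(\frac{\bar\lambda}{\bar D^2}+\frac{\beta\zeta}{\bar D}+\frac{\beta\zeta^2\Delta}{\bar D}\Big)=O(\beta\zeta).\]
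Together with \eqref{eq:chosen}, this shows $\E w(Q)\ge(100-O(\beta))\zeta$.

\paragraph{The loss in potential.}
Let $U_1$ be the union of the cells whose pools contain a chosen pair. Let $U$ consist of $U_1$, all members of centers, and all light neighbors of members of chosen pairs. Then $N(Q)\subseteq U$. By (C3) and \eqref{eq:chosen}, $\E\,\omega(U\setminus U_1)\le(2+O(\beta))\zeta$.

By (C1) and (C3), $p_v\ge(d_v-2\beta)w_v$, so $\sigma_v\le2(1-d_v+\beta)w_v$. Hence
\[\loss(U_1)\le8\delta+8\beta\omega(U_1)+4J(U_1).\]
For a chosen pair $\{u,v\}\subseteq P_b$, (C1) and (C2) give
\[8\beta\omega(F_b)+4J(F_b)\le(\tfrac12+O(\beta))(w_u+w_v).\]
The rest of $J(U_1)$ is covered by the terms $J(F_b,F_{b'})$ for distinct chosen pairs in $P_b$ and $P_{b'}$. As $\sum_{b'}J(F_b,F_{b'})\le2\omega(F_b)$, \eqref{eq:chosen} and \eqref{eq:other} bound the expected sum of these terms by $O(\beta\zeta)$. With \eqref{eq:loss}, we obtain
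\[\E\,\loss(U)\le(50+16+O(\beta))\zeta+8\delta.\]

Now delete $U$, apply Corollary~\ref{cor:round} to what remains, and add $Q$. Since $\Psi(\mu)\ge4-4\delta$, the resulting packing has expected weight at least
\[4+(34-O(\beta))\zeta-12\delta-O\Big(\frac{\log k}k\Big).\]
As $\delta\le\kappa\le\zeta$, this is at least $4+\kappa$ if $\beta$ is a sufficiently small absolute constant.\qed

\section{Proof of Lemma~\ref{lem:fisher}}\label{app:fisher}
Note that $\frac1k\le\delta\le\varepsilon\le c_1$. We consider the following experiment. Draw $v$ with probability $\omega_v/\omega(V)$. Let $a$ be one of its two cells, chosen uniformly, and let $b$ be the other one. Then draw a local packing $O$ of $F_a$. Given $a$, the set $v$ and the packing $O$ are independent, and the probability of $v$ is within a factor of $1+\beta$ of $x_v/x(F_a)$.

For every element $e$ and all $u\in F_a$, (C1) gives
\begin{equation}\label{eq:load}
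\sum_{v\in F_a:\,e\in v}\omega_v\le\frac{2w_u}k.
\end{equation}

\subsection{Assigning elements to cells}
Let $y_a(e)$ be the total $x$-value of the sets in $F_a$ that contain $e$. Define $y_{ab}(e)$ in the same way for $F_a\cap F_b$. Each element $e$ with $\max_ay_a(e)\ge\frac13$ is \emph{owned} by one cell attaining the maximum. Let $E_a$ be the set of elements owned by $a$. Then $|E_a|\le3k\,x(F_a)\le3k^2$.

For $v\in F_a\cap F_b$, we call the elements of $v\setminus(E_a\cup E_b)$ \emph{stray} in $v$ and denote their number by $s(v)$. Let $h(v):=\sum_{e\in v}y_{ab}(e)$.

\begin{claim}\label{cl:stray}
$\E h(v)=O(\delta k)$ and $\E s(v)=O(\varepsilon k)$.
\end{claim}
\begin{proof}
By \eqref{eq:excess} and (C4), $h(v)=\sum_{u\in F_a\cap F_b}x_u|u\cap v|\le10+k(1-d_v)$. This gives the first bound.

For $e\in v$, let $y(e)\le1$ be the total $x$-value of the sets in $F_a\cup F_b$ that contain $e$. We have $\sum_{e\in v}y(e)\ge k(d_v-\lambda_v)$. So at most $10k(1-d_v+\lambda_v)$ elements of $v$ have $y(e)<0.9$, which is $O(\varepsilon k)$ in expectation.

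If $e$ is stray and $y(e)\ge0.9$, then $e$ has an owner $z\ne a,b$ with $y_z(e)\ge0.45$. Hence $y_{az}(e)+y_{bz}(e)\ge0.35$, and one of these two terms is at least $\frac16$. Up to a constant factor, the expected number of such elements is thus at most
\[\sum_a\sum_{v\in F_a}\omega_v\sum_{e\in v}\sum_{z\ne a}y_{az}(e)^2\le4\sum_u\omega_uh(u)=O(\delta k).\]
For the inequality, write one factor $y_{az}(e)$ as a sum over sets $u$ and apply \eqref{eq:load}.
\end{proof}

\subsection{Large intersections force twins}
Define
\[n:=|v\cap E_a|,\qquad Y:=\sum_{u\in O}(|u\cap v\cap E_a|-1)^+.\]
Let $R$ be the number of elements of $v\cap E_b$ that are stray in some member of $O$.

At most $n-Y$ members of $O$ meet $v$ inside $E_a$. At most $10$ members lie in $F_b$, and at most $s(v)$ contain a stray element of $v$. Any other member is a twin of $v$, or meets $v$ in an element of $E_b$, which is then stray in that member. Therefore,
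\begin{equation}\label{eq:count}
0\le Y\le n-|O|+10+s(v)+|O\cap T(v)|+R.
\end{equation}

We have $\E|O\cap T(v)|=O(k\bar t)=O(\varepsilon k)$. By \eqref{eq:load} and Claim~\ref{cl:stray}, $\E R=O(\sum_u\omega_us(u))=O(\varepsilon k)$. So \eqref{eq:count} yields $\E(|O|-n)^+=O(\varepsilon k)$. On the other hand, $|v\cap E_a|+|v\cap E_b|\le k$ and $x(F_a)+x(F_b)\ge k(d_v-\lambda_v)$, so $\E(n-|O|)\le O(\varepsilon k)$. It follows that $\E\big|n-|O|\big|=O(\varepsilon k)$. By Jensen's inequality and the triangle inequality,
\[\E|n-x(F_a)|=O(\varepsilon k)\qquad\text{and}\qquad\E\big||O|-x(F_a)\big|=O(\varepsilon k).\]
Also, $\E|O\cap H|=O(k\omega(H))=O(\varepsilon k)$, because $\omega(F_a)\le w_u$ for all $u\in F_a$.

Let $K$ be a large absolute constant. Call $v$ \emph{good for $a$} if $F_a$ is large, $v\notin H$, and
\[|n-x(F_a)|\le K\varepsilon k,\qquad s(v)\le K\varepsilon k,\qquad h(v)\le K\delta k.\]
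Call $O$ \emph{good} if $|O\setminus H|\ge x(F_a)-K\varepsilon k$. Let $\mathcal G$ be the event that both are good. By Markov's inequality and \eqref{eq:small}, $\Pr[\mathcal G]\ge0.99$ if $K$ is large and $c_1$ is small. Let $\tau$ denote the sum in the statement of the lemma.

\begin{claim}\label{cl:upper}
$\E[\mathbf 1_{\mathcal G}Y^2]\le2\tau k+O(\varepsilon\delta k^2)$.
\end{claim}
\begin{proof}
Let $Z:=|(O\cap T(v))\setminus H|$. On $\mathcal G$, \eqref{eq:count} gives $Y\le O(\varepsilon k)+Z+R$. Multiplying by $Y\le k$ and using $2RY\le R^2+Y^2$, we obtain
\[Y^2\le O(\varepsilon k)\,Y+2kZ+R^2.\]
By \eqref{eq:excess}, $\E Y=O(\delta k)$. Moreover, $\E[\mathbf 1_{\mathcal G}Z]\le\tau/(2\omega(V))\le\tau$.

It remains to bound $R^2$. Let $R'$ be the sum of $1/y_{ab}(e)$ over the elements $e$ counted by $R$. By the Cauchy--Schwarz inequality, $R^2\le h(v)R'\le K\delta kR'$ on $\mathcal G$. Fix $a$ and $O$, and consider an element $e$ that is stray in a member of $O$ and is owned by a cell $z$. It is counted only if $e\in v$ and $v\in F_z$. This has probability at most $2y_{az}(e)/x(F_a)$, and $e$ then contributes $1/y_{az}(e)$. Hence
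\[\E[R'\mid a]\le\frac2{x(F_a)}\sum_{u\in F_a}x_us(u)\le4\,\E[s(v)\mid a].\]
By Claim~\ref{cl:stray}, $\E[\mathbf 1_{\mathcal G}R^2]=O(\varepsilon\delta k^2)$.
\end{proof}

\subsection{Large intersections exist}
\begin{claim}\label{cl:lower}
$\E[\mathbf 1_{\mathcal G}Y^2]\ge6\cdot10^{-7}k$.
\end{claim}
\begin{proof}
With probability at least $0.9$, the cell $a$ satisfies $\Pr[\mathcal G\mid a]\ge0.9$. Fix such a cell. It is large, so $x(F_a)\ge k/4$. For $u\in F_a$, let $x'_u:=\Pr[O\text{ is good and }u\in O\mid a]\le x_u$ if $u$ is good for $a$, and $x'_u:=0$ otherwise. If $c_1$ is small, then
\[x'(F_a)\ge0.9\big(x(F_a)-K\varepsilon k\big)-0.2\,x(F_a)\ge k/8.\]
Moreover, each good set has at least $k/4-K\varepsilon k$ elements in $E_a$. So it contains at least $k^2/25$ ordered pairs of distinct elements of $E_a$.

Let $\Gamma_{uv}:=|u\cap v\cap E_a|$. Counting these pairs and applying the Cauchy--Schwarz inequality gives
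\[\sum_{u,v\in F_a}x'_ux'_v\,\Gamma_{uv}(\Gamma_{uv}-1)=\sum_{\substack{e,f\in E_a\\e\ne f}}\Big(\sum_{u\in F_a:\,e,f\in u}x'_u\Big)^2\ge\frac{\big(\frac k8\cdot\frac{k^2}{25}\big)^2}{(3k^2)^2}=\frac{k^2}{360000}.\]
Given $a$, each good $v$ has probability at least $x'_v/(2k)$. Also, $Y^2\ge\frac12\sum_{u\in O}\Gamma_{uv}(\Gamma_{uv}-1)$. As $v$ and $O$ are independent given $a$, we conclude that
\[\E[\mathbf 1_{\mathcal G}Y^2\mid a]\ge\frac1{4k}\cdot\frac{k^2}{360000}.\]
Multiplying by $0.9$ proves the claim.
\end{proof}

Claims~\ref{cl:upper} and~\ref{cl:lower} give $\tau\ge3\cdot10^{-7}-O(\varepsilon\delta k)$. This is at least $c_0=10^{-7}$ if $c_1$ is small enough.\qed

\end{document}
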